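\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\calM{\mathcal{M}}
\def\calO{\mathcal{O}}
\def\gk{\mathfrak{k}}
\def\gq{\mathfrak{q}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Weights and period lattices of uniformizable $t$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the fibres of the map sending a uniformizable abelian
$t$-module to its period lattice, solving a problem of Grishkov and
Logachev. The $t$-modules with a given lattice correspond to certain
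filtrations of a Frobenius module attached to the lattice, and we find
exactly which weights they can have. In rank $r$ and dimension $n$, the map
is injective if $r=1$, $n=1$ or $r=n=2$. In all other cases, every fibre
contains a continuum of pairwise nonisogenous $t$-modules.
\end{abstract}

\section{Introduction}

Abelian $t$-modules, introduced by Anderson \cite{And}, play the part of
abelian varieties in the arithmetic of function fields. Those whose
exponential map is surjective are called uniformizable; each of these is
the quotient of its Lie algebra by a lattice of periods. In dimension one,
Drinfeld \cite{Dr} proved that passage to the lattice is an equivalence of
categories. In higher dimension, the best results concern \emph{mixed}
$t$-modules, whose motives admit a weight filtration. By work of Anderson,
Pink, Hartl and Juschka, a mixed uniformizable $t$-module is determined by
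its Hodge--Pink structure \cite[Theorem~3.34]{HJ}, and \cite{HJ} also
characterizes the mixed Hodge--Pink structures which come from motives.

Not every $t$-module is mixed, however, and for the others there has been no
analytic classification. The problem of finding the fibres of the lattice
map was posed by Grishkov and Logachev \cite[Section~0]{GL1} (see also
\cite[Section~13]{GL3}). On the basis of computations, they predicted that
fibres of positive dimension appear once purity is dropped
\cite[Remark~0.7]{GL1}, \cite{EGL}. More recently they showed that the map
is not injective on nonmixed $t$-modules \cite{GL2}. This leaves open what
the lattice forgets, and for which lattices it forgets anything.

We answer both questions, in every rank and dimension. A lattice gives rise
to a module with Frobenius on a punctured neighborhood of $t=\infty$. We
show that a $t$-module with this lattice amounts to a filtration of that
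module by isoclinic steps whose slopes are positive and
\emph{increasing}, which is the order opposite to that of Harder and
Narasimhan. This classifies all uniformizable abelian $t$-modules, together
with their morphisms (Theorem~\ref{thm:main}). We then show that the weights
found in a fibre are exactly the positive ones which dominate the slopes of
the lattice, and we count the $t$-modules having each of them
(Theorem~\ref{thm:fibre}).

It follows that noninjectivity is the rule. Unless the rank is $1$, the
dimension is $1$, or both are $2$, \emph{every} uniformizable abelian
$t$-module shares its lattice with a continuum of pairwise nonisogenous
ones. If the given $t$-module is pure, the others may be taken to be simple,
even when the lattice is a direct sum.

Our tools are forms, in equal characteristic, of techniques from the theory
of $F$-crystals. These are de~Jong's reverse slope filtration \cite{dJ},
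Kedlaya's comparison of generic and special slopes \cite{Ke2}, and matrix
factorization and Dwork's trick as in \cite{Ke1}. The filtrations in question
are those parametrized by the charts of Fargues and Scholze
\cite[Section~V.3]{FS}; Gleason and Ivanov \cite{GI} relate these charts to
meromorphic structures on vector bundles. The construction of a motive by
gluing at infinity is used for mixed motives in \cite{HJ}, following Pink.
We prove the local statements that we need, starting from the classification
theorems of Dieudonn\'e--Manin and Hartl--Pink.

\section{Some rings of Laurent series}

This section fixes the coefficient rings, and records the factorization by
which we shall pass from analytic to algebraic objects.

\subsection{Functions near infinity}

Let $C$ be the completion of an algebraic closure of $\FF_q((1/\theta))$.
Thus $|\theta|>1$, and $C$ has the cardinality of the continuum. Let $t$ be
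an indeterminate, and put $A = \FF_q[t]$ and $K = \FF_q((1/t))$. For a series
$f = \sum_{i \in \ZZ} f_i t^i$ over $C$ and a real number $s>0$, write
\[
\sigma(f) = \sum_i f_i^q t^i, \qquad |f|_s = \sup_i |f_i| s^i.
\]
These are related by the formula
\begin{equation} \label{eq:norm}
|\sigma(f)|_s = \bigl(|f|_{s^{1/q}}\bigr)^q.
\end{equation}
We use five rings, on each of which $\sigma$ is an automorphism:
\begin{itemize}
\item $\TT$, the power series converging for $|t| \leq 1$;
\item $\calO$, the power series converging for all $t$;
\item $R$, the Laurent series converging for $\rho \leq |t| < \infty$, for
some $\rho$ depending on the series;
\item $B$, the members of $R$ involving only finitely many positive powers
of $t$;
\item $L = C((1/t))$.
\end{itemize}
The ring $B$ is the field of germs of meromorphic functions at infinity. It
is contained in both $R$ and $L$, and is $(1/t)$-adically dense in $L$;
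neither of $R$ and $L$ contains the other. Inside $R$ we have
\[
\calO \cap B = C[t], \qquad \calO + B = R.
\]
Extension of scalars to one of these rings will be shown by a subscript.

The ring of $\sigma$-invariants is $A$ in $\TT$ and $\calO$, and is $K$ in
$R$, $B$ and $L$. In $\Frac \calO$ it is $\FF_q(t)$. Indeed, if $x$ is a zero
or pole of a nonzero invariant function, then so are all the $x^{1/q^k}$.
These form a bounded set, hence a finite one, so $x$ is algebraic over
$\FF_q$. The function therefore has finitely many zeroes and poles, and is
rational.

\subsection{Factorization of matrices over $R$}

The following is the analogue of the factorization over the Robba ring in
\cite[Section~4]{Ke1}. In our setting it is a consequence of rigid analytic
GAGA.

\begin{prop} \label{prop:factor}
Every $U \in \GL_r(R)$ can be written as $XY$, with $X \in \GL_r(\calO)$ and
$Y \in \GL_r(B)$.
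\end{prop}
\begin{proof}
Choose $\rho \in |C^*|$ such that $U$ and $U^{-1}$ converge for
$\rho \leq |t| < \infty$. Use $U$ to glue the trivial bundles of rank $r$ on
the affine line and on the disc $\rho \leq |t| \leq \infty$. The resulting
bundle on the projective line is algebraic by GAGA, so its algebraic sections
over the affine line form a free $C[t]$-module. Expressing a basis in the two
trivializations gives $X \in \GL_r(\calO)$ and $Z \in \GL_r(B)$ with
$X = UZ$. Take $Y = Z^{-1}$.
\end{proof}

If $S$ is a subring of $S'$, an \emph{$S$-form} of a finite free $S'$-module
will mean the $S$-span of a basis.

\begin{cor} \label{cor:glue}
Let $\calM$ be a finite free $\calO$-module. Then $M \mapsto M_B$ is a
bijection from the $C[t]$-forms of $\calM$ to the $B$-forms of $\calM_R$. Its
inverse is $N \mapsto N \cap \calM$.
\end{cor}
\begin{proof}
Given $N$, apply Proposition~\ref{prop:factor} to the matrix relating a basis
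of $\calM$ to a basis of $N$. This yields a common basis of the two. Since
$\calO \cap B = C[t]$, any common basis spans $N \cap \calM$ over $C[t]$. Both
assertions follow.
\end{proof}

\section{Motives, lattices and their slopes}

We now introduce the objects to be compared, and collect the known results
about them which enter the proofs.

\subsection{Modules with Frobenius}

A \emph{$\sigma$-module} over one of $B$, $L$, $R$ is a finite free module
with a bijective $\sigma$-linear map $\tau$. Morphisms are the linear maps
commuting with $\tau$; they form a vector space over $K$. The module of all
linear maps between two $\sigma$-modules is itself a $\sigma$-module under
$f \mapsto \tau f \tau^{-1}$, and its invariants are the morphisms.

For a rational number $\lambda = d/h$ in lowest terms, with $h>0$, let
$P(\lambda)$ be the $\sigma$-module with basis $e_1, \dots, e_h$ and
\[
\tau e_i = e_{i+1} \quad (i<h), \qquad \tau e_h = t^d e_1.
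\]
We call this basis \emph{standard}; it satisfies $\tau^h e_i = t^d e_i$. A
$\sigma$-module isomorphic to a sum of copies of $P(\lambda)$ is
\emph{isoclinic of slope $\lambda$}.

\begin{theorem} \label{thm:class}
Every $\sigma$-module over $L$ or over $R$ is isomorphic to a direct sum of
modules $P(\lambda)$, unique up to order. Over either ring,
$\End P(d/h)$ has dimension $h^2$ over $K$. Moreover:
\begin{enumerate}
\item[(a)] over $L$, the $P(\lambda)$ are simple and pairwise nonisomorphic;
\item[(b)] over $R$, the space of morphisms $P(\lambda) \to P(\lambda')$ is
zero if $\lambda > \lambda'$, and has infinite dimension over $K$ if
$\lambda < \lambda'$.
\end{enumerate}
\end{theorem}

Over $L$ this is the Dieudonn\'e--Manin classification
\cite[Section~2.4 and Appendix~B]{Lau}, which holds with any algebraically
closed extension of $\FF_q$ in place of $C$. Over $R$ it is due to Hartl and
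Pink \cite[Sections~8 and~11]{HP}. They work on the whole punctured disc
$1<|t|<\infty$, with coordinate $1/t$, but this gives an equivalent category.
Namely, by (\ref{eq:norm}), the Frobenius structure extends an object or
morphism uniquely from $|t| \geq \rho$ to $|t| \geq \rho^{1/q}$, and this can
be repeated.

The \emph{slopes} of a $\sigma$-module over $L$ or $R$ are obtained by
listing $d/h$ exactly $h$ times for each summand $P(d/h)$. They add under
tensor and exterior products, and change sign under duality. A
\emph{slope sequence} is any list $\nu = (\nu_1 \geq \cdots \geq \nu_r)$
arising in this way. Put $\nu(k) = \nu_1 + \cdots + \nu_k$. The points
$(k,\nu(k))$ trace out a concave polygon starting at the origin, and the
condition on the list is that the vertices of this polygon be integral. For
sequences of the same length $r$, we write $\mu \preceq \nu$ if
\[
\mu(k) \leq \nu(k) \quad (0<k<r), \qquad \mu(r) = \nu(r).
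\]
We say $\nu$ is \emph{positive} if $\nu_r>0$, and \emph{constant} if
$\nu_1 = \nu_r$.

Over $L$, slopes can be read off from a cyclic vector
\cite[Chapter~14]{Ke3}. If $e, \tau e, \dots, \tau^{r-1}e$ is a basis and
\begin{equation} \label{eq:cyclic}
\tau^r e = \sum_{k=1}^r a_k \tau^{r-k} e,
\end{equation}
then the polygon of slopes is the least concave function on $[0,r]$ lying on
or above the origin and the points $(k, \deg a_k)$.

A $\sigma$-module $N$ over $B$ has two slope sequences, one from $N_L$ and
one from $N_R$. To keep them apart, we call the slopes of $N_L$ the
\emph{weights} of $N$. A \emph{model} of a $\sigma$-module $F$ over $R$ is a
$\tau$-stable $B$-form of $F$; it is a $\sigma$-module over $B$.

Finally, a \emph{reverse filtration} of a $\sigma$-module $F$ is a chain of
$\sigma$-submodules
\[
0 = F_0 \subset F_1 \subset \cdots \subset F_l = F
\]
such that $F_i/F_{i-1}$ is nonzero and isoclinic of slope $\lambda_i$, with
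$\lambda_1 < \cdots < \lambda_l$. Its \emph{type} is the slope sequence of the
sum of these quotients. We write $F_{\leq \lambda}$ for the last $F_i$ with
$\lambda_i \leq \lambda$, or zero if there is none. A map is \emph{filtered}
if it respects these submodules for every $\lambda \in \QQ$.

\subsection{Abelian $t$-modules}

A \emph{$t$-module} of dimension $n$ over $C$ is an $\FF_q$-module scheme
$E \cong \mathbb{G}_a^n$ with an action of $A$ such that $t-\theta$ is
nilpotent on $\Lie E$. Let $M(E)$ be the group of $\FF_q$-linear homomorphisms
$E \to \mathbb{G}_a$. It is a $C[t]$-module, on which the Frobenius of
$\mathbb{G}_a$ induces a $\sigma$-linear map $\tau$. One calls $E$
\emph{abelian} if $M(E)$ is finitely generated over $C[t]$. In that case
$M(E)$ is free, and its rank is the \emph{rank} of $E$. One calls $E$
\emph{uniformizable} if the exponential map $\Lie E \to E(C)$ is surjective.
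The kernel of this map is the \emph{period lattice} $\Lambda(E)$.

By a \emph{motive} we mean a finite free $C[t]$-module $M$ with a
$\sigma$-linear map $\tau$ such that $M/\tau M$ is killed by a power of
$t-\theta$. Then $M_B$ is a $\sigma$-module, and its weights are the
\emph{weights} of $M$. If $n = \dim_C M/\tau M$, the determinant of $\tau$ is
a constant times $(t-\theta)^n$, so the weights add up to $n$. We say $M$ is
\emph{pure} if its weights are all equal, and \emph{simple} if every nonzero
$\tau$-stable submodule has full rank. We apply the same words to an abelian
$t$-module through its motive.

The next statement is due to Anderson \cite[Sections~1--3]{And}; see also
\cite[Sections~3 and~5]{HJ}, where (c) appears as the comparison between the
Hodge--Pink lattices of $E$ and of $M(E)$.

\begin{theorem} \label{thm:anderson}
\begin{enumerate}
\item[(a)] The functor $E \mapsto M(E)$ is an antiequivalence from abelian
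$t$-modules to motives which are finitely generated over the twisted
polynomial ring $C\{\tau\}$. One has $\dim E = \dim_C M(E)/\tau M(E)$.
\item[(b)] Let $E$ be abelian, let $M = M(E)$, and let $H$ be the $A$-module
of $\tau$-invariants in $M_{\TT}$. Then $E$ is uniformizable if and only if
$H \otimes_A \TT \to M_{\TT}$ is an isomorphism. In that case
$H \subset M_{\calO}$, and $H \otimes_A \calO \to M_{\calO}$ is an isomorphism
away from the points $t = \theta^{q^i}$, $i \geq 0$.
\item[(c)] For $E$ abelian and uniformizable, there is a perfect $A$-bilinear
pairing $H \times \Lambda(E) \to A$, natural in $E$. The map
$\Lambda(E) \otimes_A C[[t-\theta]] \to \Lie E$ is surjective, and its kernel
is dual under this pairing to the $C[[t-\theta]]$-lattice
\[
M \otimes_{C[t]} C[[t-\theta]] \subset H \otimes_A C((t-\theta)).
\]
\end{enumerate}
\end{theorem}

The finiteness condition in (a) can be tested on the weights. This is a
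result of Taelman \cite{Tae}, whose proof is short enough to include.

\begin{lemma} \label{lem:abelian}
A motive $M$ is finitely generated over $C\{\tau\}$ if and only if its weights
are positive.
\end{lemma}
\begin{proof}
Decompose $M_L$ as in Theorem~\ref{thm:class}. Define the degree of a vector
as the largest degree of its coordinates in the standard bases. The elements
of $M$ of degree at most $c$ form a finite dimensional $C$-vector space $M_c$.

Suppose the weights are positive, and let $m$ be a common denominator for
them. Then $\deg \tau^m x > \deg x$ for $x \neq 0$. As $M/\tau^m M$ is finite
dimensional, we have $M = M_c + \tau^m M$ for some $c$. Any $x \in M$ of degree
greater than $c$ is thus $x_0 + \tau^m x'$, with $x_0 \in M_c$ and
$\deg x' < \deg x$. By induction, $M_c$ generates $M$ over $C\{\tau\}$.

Conversely, suppose $M_L$ has a summand $P(\lambda)$ with $\lambda \leq 0$. In
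this summand, every finitely generated $C\{\tau\}$-submodule has bounded
degree. The projection of $M$ is nonzero and stable under $t$, so it is not
finitely generated over $C\{\tau\}$.
\end{proof}

\subsection{Lattices}

Let $V$ be a $C[t]$-module of dimension $n \geq 1$ over $C$ on which
$t-\theta$ is nilpotent. The elements of $K$ converge for $|t|>1$, so they act
on $V$ through their Taylor expansions at $\theta$. A \emph{lattice} of rank
$r$ and dimension $n$ consists of such a $V$ and a free $A$-submodule
$\Lambda \subset V$ of rank $r$, such that $\Lambda$ generates $V$ over $C[t]$
and $\Lambda \otimes_A K \to V$ is injective. (The last condition says that
$\Lambda$ is discrete.) A morphism of lattices is a $C[t]$-linear map
$V \to V'$ carrying $\Lambda$ into $\Lambda'$. It is determined by its effect
on $\Lambda$, so there are only countably many between two given lattices.

If $E \neq 0$ is abelian and uniformizable, then $(\Lie E, \Lambda(E))$ is a
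lattice of the same rank and dimension as $E$ \cite[Sections~2 and~3]{And}.
The resulting map on isomorphism classes is the \emph{lattice map}. When
$t = \theta$ on $V$, our lattices are those of \cite{GL1}.

We attach a $\sigma$-module to a lattice $(V,\Lambda)$ by the construction
which \cite{HJ} applies to Hodge--Pink structures. Put $H = \Hom_A(\Lambda,A)$.
Let $\gk$ be the kernel of the surjection
$\Lambda \otimes_A C[[t-\theta]] \to V$, and let
$\gq \subset H \otimes_A C((t-\theta))$ be its dual. Then $\gq$ contains
$H \otimes_A C[[t-\theta]]$ with colength $n$. Define $\calM(V,\Lambda)$ as
the set of $f \in H \otimes_A \Frac \calO$ such that:
\begin{enumerate}
\item $f$ has no poles outside the points $\theta^{q^i}$, $i \geq 0$;
\item for each $i \geq 0$, the expansion of $\sigma^{-i}(f)$ at $\theta$ lies
in $\gq$.
\end{enumerate}
This is the module of sections of a vector bundle on the analytic affine
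line. All such bundles are trivial \cite{Laz}, so $\calM = \calM(V,\Lambda)$
is free of rank $r$ over $\calO$. With
$\Omega = \prod_{i \geq 0} (1 - t/\theta^{q^i})$, which is a unit in $\TT$, we
have
\begin{equation} \label{eq:sandwich}
\Omega^n \calM \subset H \otimes_A \calO \subset \calM.
\end{equation}
The map $\tau = 1 \otimes \sigma$ carries $\calM$ onto the set of its members
having no pole at $\theta$. Hence
\begin{equation} \label{eq:coker}
\calM/\tau \calM \cong \gq/(H \otimes_A C[[t-\theta]]).
\end{equation}
Since $t-\theta$ is a unit in $R$, we obtain a $\sigma$-module
\[
F(V,\Lambda) = \calM(V,\Lambda)_R,
\]
contravariant in the lattice. We call its slopes the \emph{slopes of the
lattice}.

\begin{lemma} \label{lem:analytic}
If $E$ is a uniformizable abelian $t$-module with lattice $(V,\Lambda)$, then
$M(E)_{\calO} = \calM(V,\Lambda)$, compatibly with $\tau$ and naturally in
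$E$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:anderson}, both sides lie in $H \otimes_A \Frac \calO$,
and they define the same bundle except possibly at the points $\theta^{q^i}$
with $i \geq 1$. On either side, $\tau$ carries the completed stalk at
$\theta^{q^{i-1}}$ onto the one at $\theta^{q^i}$ for $i \geq 1$. So they agree
at these points too.
\end{proof}

\begin{lemma} \label{lem:positive}
The slopes of a lattice are positive.
\end{lemma}
\begin{proof}
If not, Theorem~\ref{thm:class} provides a nonzero morphism from
$F(V,\Lambda)$ to $P(0) = R$. It maps $H$ into $R^{\sigma} = K$. By
(\ref{eq:sandwich}), it is therefore given by pairing with a nonzero
$\xi \in \Lambda \otimes_A K$. The images of a basis of $\calM$ lie in $R$, so
they have no pole at $\theta^{q^i}$ for large $i$. Apply $\sigma^{-i}$, which
fixes $\xi$. We find that $\xi$ pairs $\gq$ into $C[[t-\theta]]$, so its
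expansion at $\theta$ lies in $\gk$. Thus $\xi$ maps to zero in $V$, contrary
to the definition of a lattice.
\end{proof}

\section{The fibres of the lattice map}

Define a \emph{filtered lattice} to be a lattice $(V,\Lambda)$ together with
a reverse filtration of $F(V,\Lambda)$ of positive type. A morphism of
filtered lattices is a morphism of lattices which induces a filtered map of
$\sigma$-modules. Our results are as follows; all $t$-modules in them are
understood to be nonzero.

\begin{theorem} \label{thm:main}
The functor $E \mapsto (\Lie E, \Lambda(E))$ lifts to an equivalence from
uniformizable abelian $t$-modules over $C$ to filtered lattices. The type of
the filtration attached to $E$ is the sequence of weights of $E$. In
particular, the fibre of the lattice map over $(V,\Lambda)$ is the set of
reverse filtrations of $F(V,\Lambda)$ of positive type, modulo the countable
group of automorphisms of $(V,\Lambda)$.
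\end{theorem}

\begin{theorem} \label{thm:fibre}
Let $(V,\Lambda)$ be a lattice with slopes $\mu$, and let $\nu$ be a slope
sequence. The fibre over $(V,\Lambda)$ contains a $t$-module with weights $\nu$
if and only if $\nu$ is positive and $\mu \preceq \nu$. In that case it
contains exactly one if $\nu$ is constant, and a continuum of pairwise
nonisogenous ones otherwise.
\end{theorem}

\begin{cor} \label{cor:main}
Let $(V,\Lambda)$ be a lattice of rank $r$ and dimension $n$.
\begin{enumerate}
\item[(a)] If $r=1$, $n=1$ or $r=n=2$, the fibre over $(V,\Lambda)$ is a
single point.
\item[(b)] Otherwise, the fibre contains a continuum of pairwise
nonisogenous $t$-modules.
\item[(c)] If in case (b) the fibre contains a pure $t$-module, then it
contains a continuum of pairwise nonisogenous simple $t$-modules.
\end{enumerate}
\end{cor}

\subsection{The reverse filtration over $B$}

We first produce the filtration. The argument is an adaptation of one of
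de~Jong \cite[Section~5]{dJ}.

\begin{lemma} \label{lem:reverse}
Every $\sigma$-module $N$ over $B$ has a unique reverse filtration. Its type
is the sequence of weights of $N$, and all morphisms of $\sigma$-modules over
$B$ are filtered.
\end{lemma}
\begin{proof}
Decompose $N_L$ as in Theorem~\ref{thm:class}, and let $\lambda = d/h$ be the
smallest weight. Put $\psi = t^d \tau^{-h}$ and $Q = q^h$. A suitable power of
$\psi$ multiplies each standard basis vector by a nonpositive power of $t$.
Hence $\psi$ maps some $C[[1/t]]$-lattice of $N_L$ into itself. By density,
this lattice has a basis contained in $N$. In that basis $\psi$ has a matrix
$G = \sum_{j \geq 0} G_j t^{-j}$ with entries in $B$. Thus
$|G_j| \leq c s^j$ for some $c,s \geq 1$, where matrices and vectors carry the
maximum norm.

We claim that any $v \in N_L$ fixed by $\psi$ lies in $N$. After multiplying
by a power of $t$, we may write the coordinates of $v$ as
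$\sum_{i \geq 0} v_i t^{-i}$. The equation $v = G \sigma^{-h}(v)$ gives
\[
|v_i| \leq \max_{0 \leq j \leq i} \, c s^j |v_{i-j}|^{1/Q}.
\]
Put $c' = c^{Q/(Q-1)}$; we show by induction that $|v_i| \leq c' s^i$. If the
maximum occurs at $j=0$, then $|v_i| \leq c|v_i|^{1/Q}$, so $|v_i| \leq c'$. If
it occurs at $j>0$, then
$|v_i| \leq c s^j (c' s^{i-j})^{1/Q} \leq c' s^i$. So the coordinates of $v$
converge for $|t|>s$, proving the claim.

The standard basis vectors of the summands $P(\lambda)$ are fixed by $\psi$.
They therefore span an isoclinic submodule of $N$ of slope $\lambda$, and the
quotient has the remaining weights. Existence follows by induction on the
rank.

For any reverse filtration, Theorem~\ref{thm:class}(a) shows that
$(N_{\leq \lambda'})_L$ is the sum of the summands of $N_L$ of slope at most
$\lambda'$, for every $\lambda'$. Since
$N_{\leq \lambda'} = N \cap (N_{\leq \lambda'})_L$, the other assertions
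follow.
\end{proof}

\subsection{Descent from $R$ to $B$}

By Lemma~\ref{lem:reverse}, a model of a $\sigma$-module $F$ over $R$ endows
$F$ with a reverse filtration. We show here that the filtration determines
the model, and that it can be prescribed at will. For the corresponding
statement about moduli stacks, see \cite{GI}.

\begin{lemma} \label{lem:quotient}
Let $N$ be a $\sigma$-module over $B$. Then $\tau-1$ is surjective on
$N_R/N$. It is injective if no weight of $N$ is positive.
\end{lemma}
\begin{proof}
The functor $N \mapsto N_R/N = N \otimes_B (R/B)$ is exact. By
Lemma~\ref{lem:reverse}, we may therefore take $N = P(d/h)$. As $\tau-1$
divides $\tau^h-1$, it is enough to prove the assertions for the latter, which
acts on each coordinate in $R/B$ as $t^d\sigma^h - 1$. Put $Q = q^h$.

A class in $R/B$ is represented by some $x \in \calO$. After discarding
finitely many terms, we may assume $|x|_1<1$. For fixed $s \geq 1$,
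(\ref{eq:norm}) gives
\[
|t^{dk} \sigma^{hk}(x)|_s = s^{dk} \bigl(|x|_{s^{1/Q^k}}\bigr)^{Q^k}.
\]
This tends to zero as $k \to \infty$, because $|x|_{s^{1/Q^k}} \to |x|_1$.
Thus $y = -\sum_{k \geq 0} t^{dk}\sigma^{hk}(x)$ belongs to $R$, and
$t^d\sigma^h(y) - y = x$.

Now let $d \leq 0$, and let $y = \sum y_i t^i \in R$ satisfy
$t^d \sigma^h(y) - y \in B$. Then $y_i = y_{i-d}^Q$ for all large $i$, while
$y_i \to 0$ as $i \to +\infty$. If $d=0$, then $|y_i|$ is $0$ or $1$ for large
$i$, hence eventually $0$. If $d<0$ and $y_i \neq 0$ for some large $i$, then
$|y_{i-kd}| = |y_i|^{1/Q^k} \to 1$, which is impossible. In both cases
$y \in B$.
\end{proof}

\begin{prop} \label{prop:local}
The functor $N \mapsto N_R$ is an equivalence from $\sigma$-modules over $B$
to $\sigma$-modules over $R$ with a reverse filtration, the morphisms on the
latter side being the filtered ones. In particular, the models of $F$ with
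weights $\nu$ correspond bijectively to the reverse filtrations of $F$ of type
$\nu$.
\end{prop}
\begin{proof}
Faithfulness is clear. Given $N$ and $N'$, let $W$ be the $\sigma$-module of
all filtered $B$-linear maps $N \to N'$. It is a successive extension of
modules of linear maps from a step of $N$ of slope $\lambda$ to a step of $N'$
of slope $\lambda' \leq \lambda$. So no weight of $W$ is positive. A filtered
morphism $N_R \to N'_R$ is a $\tau$-invariant element of $W_R$, and lies in $W$
by Lemma~\ref{lem:quotient}. Hence the functor is full.

We prove essential surjectivity by induction on the length $l$ of the
filtration of $F$. We may suppose that $F_{l-1}$ has a model $N'$ inducing the
given filtration, and that $F/F_{l-1} = N''_R$ with $N''$ isoclinic of slope
$\lambda_l$. Choose an $R$-linear section $u: N''_R \to F$, and let $W'$ be the
$\sigma$-module of $B$-linear maps $N'' \to N'$. Then
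$c = \tau u \tau^{-1} - u$ belongs to $W'_R$. Subtracting $y \in W'_R$ from $u$
subtracts $(\tau-1)y$ from $c$, so by Lemma~\ref{lem:quotient} we can arrange
that $c \in W'$. The formula $\tau u(x) = u(\tau x) + c(\tau x)$ then shows
that $N = N' + u(N'')$ is a model of $F$. Its reverse filtration is that of
$N'$ followed by $N$, as required.

For the last assertion, apply fullness to the identity map of $F$: two models
inducing the same filtration coincide.
\end{proof}

\subsection{Models with prescribed weights}

Next we determine which types occur. In mixed characteristic, the necessity
of the condition below is Kedlaya's comparison of generic and special
polygons \cite{Ke2}. The existence of the corresponding filtrations was
proved in that setting in \cite{BFH}, by counting dimensions of diamonds. We
obtain existence by deforming a companion matrix and applying Dwork's trick,
in the form without a connection found in \cite[Section~4.1]{Ke1}.

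\begin{lemma} \label{lem:dwork}
Let $\Phi_0, \Phi_1$ be $r \times r$ matrices over $\FF_q[t,t^{-1}]$, with
$\Phi_0$ invertible over this ring. Let $\varpi \in C$ satisfy $|\varpi|<1$,
and suppose that $\Phi = \Phi_0 + \varpi \Phi_1$ has the same determinant as
$\Phi_0$. Then $\Phi\, \sigma(U) = U \Phi_0$ for some $U \in \GL_r(R)$.
\end{lemma}
\begin{proof}
Put $U_k = \Phi\, \sigma(\Phi) \cdots \sigma^{k-1}(\Phi)\, \Phi_0^{-k}$. Then
$\det U_k = 1$ and $\Phi\,\sigma(U_k) = U_{k+1}\Phi_0$. Moreover,
\[
U_{k+1} - U_k = \varpi^{q^k}\, \Phi\, \sigma(\Phi) \cdots \sigma^{k-1}(\Phi)\,
\Phi_1 \Phi_0^{-k-1}.
\]
For $s \geq 1$, let $c$ be an upper bound for $|\Phi_0|_s$, $|\Phi_1|_s$ and
$|\Phi_0^{-1}|_s$. It also bounds every $|\sigma^j(\Phi)|_s$, so
$|U_{k+1}-U_k|_s \leq c^{2k+2}|\varpi|^{q^k}$. This tends to zero for each
$s$, and we take $U = \lim_k U_k$.
\end{proof}

\begin{prop} \label{prop:types}
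Let $F$ be a $\sigma$-module over $R$ of rank $r$ with slopes $\mu$. Then $F$
has a model with weights $\nu$ if and only if $\mu \preceq \nu$.
\end{prop}
\begin{proof}
Let $N$ be a model with weights $\nu$. Then $\wedge^k N$ has largest weight
$\nu(k)$, so $\wedge^k F$ has a reverse filtration whose steps have slopes at
most $\nu(k)$. But $\wedge^k F$ has a summand $P(\mu(k))$, which must admit a
nonzero morphism to one of these steps. By Theorem~\ref{thm:class}(b),
$\mu(k) \leq \nu(k)$. For $k=r$ there is only one step, and equality holds.

Conversely, suppose $\mu \preceq \nu$. For $0<k \leq r$, let
$\alpha_k = t^{\mu(k)}$ if the polygon of $\mu$ has a vertex at $k$, and
$\alpha_k = 0$ otherwise; here $k=r$ counts as a vertex. For $0<k<r$, define
$\beta_k$ in the same way from $\nu$, and put $\beta_r = 0$. For
$\varpi \in C$, let $N_\varpi$ be the $\sigma$-module over $B$ defined by
(\ref{eq:cyclic}) with
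\[
a_k = \alpha_k + \varpi \beta_k.
\]
Fix $\varpi$ with $0<|\varpi|<1$. Then $\deg a_k \leq \nu(k)$ for all $k$, with
equality at the vertices of $\nu$. So $N_\varpi$ has weights $\nu$.

Similarly $N_0$ has weights $\mu$. It is defined over
$\overline{\FF}_q((1/t))$, which is a subfield of $B$. The Dieudonn\'e--Manin
classification over this subfield shows that $N_0$ is a direct sum of modules
$P(\lambda)$ already over $B$. Hence $(N_0)_R \cong F$.

The companion matrices of $N_\varpi$ and $N_0$ have the same determinant
$\pm t^{\mu(r)}$, and satisfy the hypotheses of Lemma~\ref{lem:dwork}. Thus
$(N_\varpi)_R \cong (N_0)_R \cong F$, and $N_\varpi$ yields the desired model.
\end{proof}

\begin{lemma} \label{lem:count}
If $F$ has a model with nonconstant weights $\nu$, then the set of its models
with weights $\nu$ has the cardinality of the continuum.
\end{lemma}
\begin{proof}
There are no more than this, since $R$ has the cardinality of the continuum.
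Let $N$ be such a model, of rank $r$, and let $D = \End N$. This is the
$K$-algebra of endomorphisms of $F$ preserving $N$. It embeds in $\End N_L$,
whose dimension is the sum of the squares of the multiplicities of the
weights. So $\dim_K D < r^2$.

We claim that some $f \in \End F$ is algebraic over $K$ and lies outside $D$.
If $F$ is isoclinic, this holds because $\dim_K \End F = r^2$. If not, choose
summands $P(\lambda)$ and $P(\lambda')$ of $F$ with $\lambda<\lambda'$. The
morphisms from the first to the second give an infinite dimensional space of
endomorphisms of square zero, which cannot be contained in $D$.

For all but finitely many $c \in K$, the element $g_c = 1+cf$ is an
automorphism of $F$, and $g_c N$ is a model with weights $\nu$. We check that
these models are distinct. If $g_c N = g_{c'}N$ with $c \neq c'$, the
$K$-vector space $g_c D$ contains $g_c$ and $g_{c'}$, hence also $1$ and $f$.
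From $1 \in g_c D$ we get $g_c^{-1} \in D$. Then $g_c \in D$, as $g_c$ is a
polynomial over $K$ in its inverse. So $f \in g_c D \subset D$, a
contradiction.
\end{proof}

\subsection{From models to $t$-modules}

It remains to combine these local results with the factorization of
Section~2.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E$ be uniformizable and abelian, with lattice $(V,\Lambda)$. By
Lemma~\ref{lem:analytic}, $M(E)$ is a $C[t]$-form of $\calM(V,\Lambda)$, and
$M(E)_B$ is a model of $F(V,\Lambda)$. By Lemmas~\ref{lem:reverse}
and~\ref{lem:abelian}, this model induces a reverse filtration whose type is
the positive sequence of weights of $E$. This defines the functor. It is
faithful, because a morphism of lattices determines the map on $\calM$, hence
the map on motives.

Consider a morphism from the filtered lattice of $E$ to that of $E'$. It
induces a map $\calM(V',\Lambda') \to \calM(V,\Lambda)$ commuting with $\tau$.
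By Proposition~\ref{prop:local}, its extension to $R$ carries $M(E')_B$ into
$M(E)_B$. By Corollary~\ref{cor:glue}, it then carries $M(E')$ into $M(E)$.
Theorem~\ref{thm:anderson}(a) gives a morphism $E \to E'$. This induces the
given map $H' \to H$, hence the given map of lattices. So the functor is full.

Finally, take a filtered lattice $(V,\Lambda)$, and put
$\calM = \calM(V,\Lambda)$. Let $N$ be the model of $F(V,\Lambda)$ supplied by
Proposition~\ref{prop:local}. By Corollary~\ref{cor:glue}, $M = N \cap \calM$
is a $C[t]$-form of $\calM$ with $M_B = N$, and it is stable under $\tau$. As
$\tau$ is injective, $M/\tau M$ has finite length, so is unchanged by
tensoring with $\calO$. It is therefore given by (\ref{eq:coker}), and $M$ is
a motive. Its weights are positive, so $M \cong M(E)$ for an abelian
$t$-module $E$, by Lemma~\ref{lem:abelian} and Theorem~\ref{thm:anderson}(a).

By (\ref{eq:sandwich}), $M_{\TT} = H \otimes_A \TT$, and the invariants of
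this module are $H$. So $E$ is uniformizable. Since
$M \otimes C[[t-\theta]] = \gq$, Theorem~\ref{thm:anderson}(c) identifies
$\Lambda(E)$ with $\Lambda$, and $\Lie E$ with
$(\Lambda \otimes_A C[[t-\theta]])/\gk = V$. The filtration attached to $E$ is
the one induced by $N$, which is the given one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
The criterion for existence follows from Theorem~\ref{thm:main} and
Propositions~\ref{prop:local} and~\ref{prop:types}. If $\nu$ is constant, the
only filtration of type $\nu$ is the one with a single step.

If $\nu$ is not constant, Lemma~\ref{lem:count} gives a continuum of models of
$F = F(V,\Lambda)$ with weights $\nu$. An isogeny between the $t$-modules
attached to two of them becomes an isomorphism of motives over $B$. So it
gives an endomorphism of $(V,\Lambda)$ which induces an automorphism of $F$
carrying one model onto the other. The lattice has countably many
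endomorphisms, so each isogeny class accounts for only countably many models.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\mu$ be the slope sequence of the lattice. By Lemma~\ref{lem:positive}
and Theorem~\ref{thm:fibre}, it is the sequence of weights of some $t$-module
in the fibre. In particular $\mu(r) = n$.

The polygon of a positive, nonconstant sequence of length $r$ and sum $n$ has
an integral vertex $(k,m)$ with $0<k<r$ and $kn/r < m < n$. No such point
exists if $r=1$, $n=1$ or $r=n=2$. This proves (a).

In the remaining cases, the slope sequence
\[
\nu = \Bigl(n-1, \frac{1}{r-1}, \dots, \frac{1}{r-1}\Bigr)
\]
is positive and nonconstant. If $\mu$ has a vertex at $k$ with $0<k<r$, then
$\mu(k)$ is an integer less than $n$, so $\mu(k) \leq n-1 \leq \nu(k)$. Since
the polygon of $\nu$ is concave, it follows that $\mu \preceq \nu$. Now
Theorem~\ref{thm:fibre} gives (b).

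Under the hypothesis of (c), $F = F(V,\Lambda)$ is isoclinic of slope
$n/r < n-1$. Take a reverse filtration $0 \subset F_1 \subset F$ of the above
type $\nu$, with model $N$ and motive $M$. Suppose $M$ has a nonzero
$\tau$-stable submodule $M'$ of smaller rank. By Theorem~\ref{thm:class}(a),
$M'_L$ is one of the two simple summands of $N_L$. If it has slope $n-1$, then
$M'_B \cong P(n-1)$ by Lemma~\ref{lem:reverse}, and $P(n-1)$ embeds in $F$.
This contradicts Theorem~\ref{thm:class}(b). So $M'_B$ is the first step of the
reverse filtration of $N$, and $M'_R = F_1$.

On the other hand, $M' \otimes \Frac \calO$ is a $\sigma$-stable subspace of
$H \otimes_A \Frac \calO$. Its reduced echelon basis, relative to a basis of
$H$, is fixed by $\sigma$. It is thus spanned by a subspace $H'$ of
$H \otimes_A \FF_q(t)$. As $F/F_1$ is free, we conclude that
\[
F_1 = F \cap (H' \otimes \Frac R).
\]
There are countably many choices for $H'$. Hence all but countably many
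filtrations of type $\nu$ give simple $t$-modules, which proves (c).
\end{proof}

We close with two examples. The computations of Grishkov and Logachev
reported in \cite{GL3} concern rank $5$ and dimension $2$. Here there are
three positive slope sequences:
\[
(\tfrac25,\tfrac25,\tfrac25,\tfrac25,\tfrac25) \preceq
(\tfrac12,\tfrac12,\tfrac13,\tfrac13,\tfrac13) \preceq
(1,\tfrac14,\tfrac14,\tfrac14,\tfrac14).
\]
The fibre through a pure $t$-module thus consists of that $t$-module,
together with a continuum of $t$-modules of each of the other two kinds.

For an explicit family, let $M_\varpi$ be the motive with basis
$e_1,e_2,e_3$ and
\[
\tau e_1 = (t-\theta)e_2, \qquad \tau e_2 = (t-\theta)e_3, \qquad
\tau e_3 = (t-\theta)(e_1 + \varpi t e_3).
\]
By Lang's theorem, $M_0$ is the motive of the product of three Carlitz
modules. For $0<|\varpi|<1$, the rule (\ref{eq:cyclic}), applied after removing
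the factor $t-\theta$, shows that $M_\varpi$ has weights
$(2,\frac12,\frac12)$. So it is the motive of an abelian $t$-module which is not
pure. With the same factor removed, Lemma~\ref{lem:dwork} applies with
$\Phi_0$ constant and $\Phi_1$ polynomial, and the matrix $U$ constructed
there lies in $\GL_3(\calO)$. Hence all of these $t$-modules are uniformizable,
and have the period lattice of the product of three Carlitz modules.

\end{document}
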